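\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cay}{\mathcal{C}}
\newcommand{\ch}{\mathfrak{c}}
\newcommand{\hex}{\mathfrak{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\out}{\mathrm{out}}
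\newcommand{\inn}{\mathrm{in}}
\newcommand{\bout}{\mathbf{out}}
\newcommand{\bin}{\mathbf{in}}
\newcommand{\multiset}[2]{\left(\!\!\binom{#1}{#2}\!\!\right)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Lidskii formulas for flow polytopes with arbitrary netflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Baldoni--Vergne--Lidskii formulas write the volume of a flow polytope as a positive sum of monomials and convert it, term by term, into the number of lattice points. They require every netflow but the last to be nonnegative. We remove this hypothesis. For every acyclic graph and every chamber of netflows, the volume is a positive sum of products of linear forms, and we show that adding explicit integers to the factors gives the Kostant partition function. On the nonnegative orthant we recover the three classical formulas. We also subdivide all flow polytopes into products of dilated unimodular simplices, as M\'esz\'aros and Morales did for nonnegative netflows, and obtain a lattice point formula with no negative terms. Two counterexamples show that neither result can be put in the exact classical form. We end with formulas for signed graphs.
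\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The flow polytopes $\F_G(\ba)$ include the Pitman--Stanley, Chan--Robbins--Yuen and Tesler polytopes, as well as the transportation polytopes. Their lattice points are counted by the Kostant partition function $K_G(\ba)$. In the first three families all flow ends at one vertex, and volume and lattice points are linked by formulas of Lidskii \cite{Lid} and Baldoni--Vergne \cite{BV2}. These formulas do not apply to general transportation polytopes, and they describe the Kostant partition function of type $A_n$ on only one of its chambers. This paper extends them to all netflows.

Throughout, $G$ is a connected multigraph on $[n+1]$ with $m$ edges, each directed toward its larger endpoint, and $d=m-n$. We record a netflow by its first $n$ entries. The vectors $\bout,\bin\in\Z^n$ have entries $\out_i=\mathrm{outdeg}(i)-1$ and $\inn_i=\mathrm{indeg}(i)-1$, and $\multiset{x}{j}=\binom{x+j-1}{j}$. Section~\ref{sec:background} has the remaining notation.

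\begin{theorem}[Baldoni--Vergne--Lidskii formulas {\cite[Thm.~38]{BV2}, \cite[Thm.~1.1]{MM2}}]\label{thm:BVL}
Suppose that every vertex $i\le n$ of $G$ has an outgoing edge and that $\ba\in\Z^n_{\ge0}$. With sums over the weak compositions $\bj$ of $d$ into $n$ parts,
\begin{align}
\vol\F_G(\ba)&=\sum_{\bj}K_G(\bj-\bout)\binom{d}{\bj}\prod_{i=1}^n a_i^{j_i},\label{eq:BVL1}\\
K_G(\ba)&=\sum_{\bj}K_G(\bj-\bout)\prod_{i=1}^n\binom{a_i+\out_i}{j_i}\label{eq:BVL2}\\
&=\sum_{\bj}K_G(\bj-\bout)\prod_{i=1}^n\multiset{a_i-\inn_i}{j_i}.\label{eq:BVL3}
\end{align}
\end{theorem}

M\'esz\'aros and Morales \cite{MM2} explained these formulas by subdividing $\F_G(\ba)$ into products of simplices. Kapoor, M\'esz\'aros and Setiabrata \cite{KMS} gave a fully geometric proof of \eqref{eq:BVL3}, and Gonz\'alez D'Le\'on, Hanusa and Yip \cite{GHY} derived \eqref{eq:BVL1} from a triangulation. All three papers assume $\ba\ge0$.

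For general netflows, Baldoni, De Loera and Vergne \cite{BV1,BDV} express the volume and $K_G$ as alternating sums of iterated residues. Their formulas already imply that the volume function determines $K_G$, but they are not positive. Lewis and Morales \cite{LM} have a positive formula for the complete graph, in which the number of terms grows with $\ba$. Berggren \cite{Ber} constructed framing triangulations for all integer netflows, and proposed extending \eqref{eq:BVL1} to a class of them that he calls well-ordered.

To state our first result, fix a {\bf chamber} $\ch$. This is a closed cone of netflows in whose interior the combinatorial type of $\F_G(\ba)$ is constant (Definition~\ref{def:chamber}). Finitely many chambers cover all $\ba$ with $\F_G(\ba)\ne\varnothing$. A graph $H$ on $[n+1]$ is {\bf feasible} if $\F_H(\ba)\neq\varnothing$ for all $\ba\in\ch$.

\begin{definition}\label{def:word}
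A {\bf routing} of a feasible subgraph $H\subseteq G$ is a feasible spanning tree $T$ of the complete graph $k_{n+1}$, together with a directed path $\pi(p,q)$ in $H$ from $p$ to $q$ for each edge $(p,q)$ of $T$. Let $\ell_{pq}(\ba)$ be the flow on $(p,q)$ in the unique $\ba$-flow on $T$. It is a linear form $\pm\sum_{i\in U}a_i$, nonnegative on $\ch$.

Fix a routing of each feasible subgraph. A {\bf word} $w$ consists of a chain $G=H_0\supset H_1\supset\cdots\supset H_d$ of feasible subgraphs with $H_k=H_{k-1}-e_k$ and, for each $k$, an edge $(p_k,q_k)$ of the tree of $H_{k-1}$ whose path contains $e_k$. Write $\ell_k$ for the linear form of $(p_k,q_k)$ in that tree, and put
\[
\bz_k=\sum_{l<k}(\se_{p_l}+\se_{q_l}),
\]
where $\se_1,\ldots,\se_n$ is the standard basis of $\R^n$ and $\se_{n+1}=0$.
\end{definition}

One can always take $T\subseteq H$, with each edge as its own path. A word is then just a sequence of deleted edges.

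\begin{theorem}\label{thm:words}
For every $G$, every chamber $\ch$, every choice of routings and every $\ba\in\ch\cap\Z^n$,
\begin{align}
\vol\F_G(\ba)&=\sum_w\prod_{k=1}^d\ell_k(\ba),\label{eq:W1}\\
K_G(\ba)&=\frac1{d!}\sum_w\prod_{k=1}^d\ell_k(\ba+\bout-\bz_k)\label{eq:W2}\\
&=\frac1{d!}\sum_w\prod_{k=1}^d\ell_k(\ba-\bin+\bz_k),\label{eq:W3}
\end{align}
where the sums are over all words. If $\ch=\R^n_{\ge0}$ and every tree is the star centered at $n+1$, then collecting equal terms gives \eqref{eq:BVL1}, \eqref{eq:BVL2} and \eqref{eq:BVL3}.
\end{theorem}

Formula \eqref{eq:W1} is an iteration of the classical decomposition of a polytope into pyramids \cite{Dah,Las}. What is new is that the same words give the Ehrhart polynomial $K_G(t\ba)$, each through a single product. For $\ba\ge0$, the volume is also read as a sum over words in \cite[\S6]{MM2}.

Like the terms of \eqref{eq:BVL3}, the terms of \eqref{eq:W2} and \eqref{eq:W3} need not be nonnegative when $\ba$ is near the boundary of $\ch$. Our second result extends the geometric side of \cite{MM2} and gives a formula whose terms are always nonnegative.

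\begin{theorem}\label{thm:cells}
Let $\bu_1,\ldots,\bu_r$ be lattice points of a chamber $\ch$ that span $\R^n$. There is a finite set $\Sigma$ of tuples $\sigma=(\sigma_1,\ldots,\sigma_r)$ of lattice simplices $\sigma_i\subseteq\F_G(\bu_i)$, and there are integers $0\le h_i(\sigma)\le j_i(\sigma):=\dim\sigma_i$, such that for all $\lambda\in\Z^r_{\ge0}$ and $\ba=\sum_i\lambda_i\bu_i$,
\begin{align}
\vol\F_G(\ba)&=\sum_{\sigma\in\Sigma}\binom{d}{\bj(\sigma)}\prod_{i=1}^r\lambda_i^{j_i(\sigma)},\label{eq:C1}\\
K_G(\ba)&=\sum_{\sigma\in\Sigma}\prod_{i=1}^r\binom{\lambda_i+j_i(\sigma)-h_i(\sigma)}{j_i(\sigma)}.\label{eq:C2}
\end{align}
If all $\lambda_i>0$, the polytopes $\sum_i\lambda_i\sigma_i$ are the cells of a fine mixed subdivision of $\F_G(\ba)$, and each is integrally equivalent to the product $\prod_i\lambda_i\Delta_{j_i(\sigma)}$ of dilated standard simplices.
\end{theorem}

If the $\bu_i$ generate the semigroup $\ch\cap\Z^n$, one set $\Sigma$ serves for every integer netflow in $\ch$. For $\bu_i=\se_i$ there are $K_G(\bj-\bout)$ cells of type $\bj$, as in \cite{MM2}. In general the cells of each type are counted by a sum over words (Corollary~\ref{cor:types}).

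The strongest statement one could hope for is Theorem~\ref{thm:BVL} verbatim on every chamber, after a change of variables. This is false. Let $G_\mu$ be the graph on $[5]$ with $\mu$ copies of each edge $(i,4)$ and $(i,5)$, $i=1,2,3$, and consider its chamber
\[
\hex=\{\ba\in\R^4\mid a_i\le -a_4\le a_j+a_k\text{ whenever }\{i,j,k\}=\{1,2,3\}\}.
\]

\begin{theorem}\label{thm:no}
Let $\bj$ range over the weak compositions of $d$ into $r$ parts, where $r$ is arbitrary.
\begin{itemize}
\item[(a)] There are no integer linear forms $\lambda_1,\ldots,\lambda_r$, nonnegative on $\hex$, and integers $N(\bj)\ge0$ such that $\vol\F_{G_1}(\ba)=\sum_\bj N(\bj)\binom{d}{\bj}\prod_i\lambda_i(\ba)^{j_i}$ on $\hex$.
\item[(b)] There are no lattice points $\bu_1,\ldots,\bu_r\in\hex$ spanning $\R^4$ and real numbers $c_i$, $N(\bj)$ such that $K_{G_3}(\sum_i\lambda_i\bu_i)=\sum_\bj N(\bj)\prod_i\binom{\lambda_i+c_i}{j_i}$ for all $\lambda\in\Z^r_{\ge0}$. The same holds with $\multiset{\lambda_i+c_i}{j_i}$ in place of $\binom{\lambda_i+c_i}{j_i}$.
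\end{itemize}
\end{theorem}

So in general the words in \eqref{eq:W1} cannot be collected into multinomial coefficients. Nor can the shifts in \eqref{eq:C2} be made independent of the cell, even on a smaller cone.

Two points remain open. Outside the nonnegative orthant we do not express the multiplicities as values of a Kostant partition function. We also do not know whether a formula of the shape \eqref{eq:W2} can always be found whose terms are nonnegative on all of $\ch\cap\Z^n$.

\subsection*{Outline}
Section~\ref{sec:background} collects background on flow polytopes and chambers. Theorems~\ref{thm:words}, \ref{thm:cells} and \ref{thm:no} are proved in Sections~\ref{sec:words}, \ref{sec:cells} and \ref{sec:no}. Section~\ref{sec:signed} gives a version of Theorem~\ref{thm:words} in types $B$, $C$ and $D$. Examples are in Appendix~\ref{sec:examples}.

\section{Flow polytopes, chambers and Kostant partition functions}\label{sec:background}

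Here we fix notation and recall how volumes and lattice point counts depend on the netflow.

The root of an edge $e=(s,t)$ is $\alpha(e)=\se_s-\se_t\in\Z^n$. All subgraphs have vertex set $[n+1]$. For such a graph $H$, let $M_H$ be the matrix whose columns are the roots of its edges. This matrix is totally unimodular, and it has rank $n$ exactly when $H$ is connected. Let $\cone(H)$ be the cone generated by its columns, and let $d(H)=\#E(H)-n$.

The {\bf flow polytope} is $\F_H(\ba)=\{f\in\R_{\ge0}^{E(H)}\mid M_Hf=\ba\}$. Its vertices are the flows supported on forests, and they are integral if $\ba$ is. The {\bf Kostant partition function} $K_H(\ba)$ is the number of its lattice points. Let $\Lambda_H\subseteq\Z^{E(G)}$ be the lattice of integer vectors in $\ker M_G$ that are supported on $H$. For connected $H$, we write $\vol\F_H(\ba)$ for $d(H)!$ times the $d(H)$-dimensional volume relative to $\Lambda_H$. If $\ba$ is interior to $\cone(H)$, then $\F_H(\ba)$ has dimension $d(H)$.

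\begin{definition}\label{def:chamber}
A {\bf chamber} of $G$ is a closed $n$-dimensional rational polyhedral cone $\ch\subseteq\cone(G)$ whose interior $\ch^\circ$ is disjoint from $\cone(H)$ for every disconnected subgraph $H$.
\end{definition}

We do not require chambers to be maximal. The cone of a disconnected graph lies in a hyperplane $\sum_{i\in U}a_i=0$ with $\varnothing\ne U\subseteq[n]$. So the closed regions into which these hyperplanes cut $\cone(G)$ are chambers. From now on $\ch$ is fixed, and $H$ is feasible if and only if $\ch\subseteq\cone(H)$.

\begin{lemma}\label{lem:chamber}
Let $H$ be a subgraph of $G$.
\begin{itemize}
\item[(i)] If $\cone(H)$ meets $\ch^\circ$, then $H$ is feasible.
\item[(ii)] If $H$ is feasible, it contains a feasible spanning tree.
\item[(iii)] $\F_G(\ba+\ba')=\F_G(\ba)+\F_G(\ba')$ for all $\ba,\ba'\in\ch$.
\end{itemize}
\end{lemma}

\begin{proof}
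The boundary of $\cone(H)$ is a union of cones of disconnected subgraphs, so the connected set $\ch^\circ$ avoids it. This gives (i). For $\ba\in\ch^\circ$, the support of a vertex of $\F_H(\ba)$ is a forest. It is connected by Definition~\ref{def:chamber} and feasible by (i). This gives (ii).

For a feasible spanning tree $T\subseteq G$, let $f_T(\ba)$ be the $\ba$-flow supported on $T$, which is linear in $\ba$. We have just seen that $\F_G(\ba)=\conv\{f_T(\ba)\}_T$ for $\ba\in\ch^\circ$. This extends to all $\ba\in\ch$: given $f\in\F_G(\ba)$, add $\varepsilon$ times a flow with netflow in $\ch^\circ$ and let $\varepsilon\to0$. Linearity of $f_T$ now gives the inclusion $\subseteq$ in (iii), and the other inclusion is clear.
\end{proof}

\begin{proposition}[{\cite{BV1}, \cite[\S1]{BDV}}]\label{prop:poly}
For each feasible $H\subseteq G$ there is a polynomial $P_H$ of degree $d(H)$ with $K_H=P_H$ on $\ch\cap\Z^n$. Its top homogeneous part $V_H$ satisfies $\vol\F_H(\ba)=d(H)!\,V_H(\ba)$ on $\ch$.
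\end{proposition}

Set $P_H=V_H=0$ if $H$ is not feasible. By Lemma~\ref{lem:chamber}(i), $K_H=P_H$ on $\ch^\circ\cap\Z^n$ for every subgraph $H$. For a finite set $Z\subset\Z^n$, the lattice points $\ba$ with $\ba+Z\subset\ch^\circ$ are Zariski dense. Hence \emph{every linear relation with polynomial coefficients among translates of the functions $K_H$ also holds for the polynomials $P_H$}.

For example, separating flows according to whether $f(e)=0$ gives
\begin{equation}\label{eq:delete}
K_{H-e}(\ba)=K_H(\ba)-K_H(\ba-\alpha(e)).
\end{equation}
The $P_H$ satisfy the same relation, and its part of degree $d(H)-1$ is
\begin{equation}\label{eq:deleteV}
V_{H-e}=\partial_{\alpha(e)}V_H .
\end{equation}

\section{Proof of the Lidskii formulas in an arbitrary chamber}\label{sec:words}

This section proves Theorem~\ref{thm:words}. The pyramid formula for the volume is Euler's identity for $V_H$ combined with \eqref{eq:deleteV}. We first prove a substitute for Euler's identity that holds for $K_H$, and then combine it with \eqref{eq:delete}.

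\subsection{A discrete Euler identity}

\begin{lemma}\label{lem:euler}
For every subgraph $H$ and every $\ba\in\Z^n$, with degrees taken in $H$,
\begin{align}
d(H)K_H(\ba)&=\sum_{i=1}^n(a_i+\out_i)\bigl(K_H(\ba)-K_H(\ba-\se_i)\bigr)\label{eq:E1}\\
&=\sum_{i=1}^n(a_i-\inn_i)\bigl(K_H(\ba+\se_i)-K_H(\ba)\bigr).\label{eq:E2}
\end{align}
\end{lemma}

\begin{proof}
Let $Z(\bx)$ be the set of lattice points of $\F_H(\bx)$. Adding one unit of flow to an edge $e$ is a bijection from $Z(\bx)$ to the flows in $Z(\bx+\alpha(e))$ that are positive on $e$. Therefore
\begin{equation}\label{eq:bij}
\sum_{f\in Z(\bx)}(f(e)+1)=\sum_{f\in Z(\bx+\alpha(e))}f(e).
\end{equation}
For $e=(s,t)$ take $\bx=\ba-\se_s$, so that $\bx+\alpha(e)=\ba-\se_t$. Sum over all edges and group the terms by vertex:
\[
\sum_{i=1}^{n+1}\ \sum_{f\in Z(\ba-\se_i)}\Bigl(\sum_{e=(i,\cdot)}(f(e)+1)-\sum_{e=(\cdot,i)}f(e)\Bigr)=0 .
\]
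The expression in parentheses does not depend on $f$. For $i\le n$ it equals $a_i+\out_i$. For $i=n+1$ it equals $-\sum_la_l=d(H)-\sum_l(a_l+\out_l)$. This is \eqref{eq:E1}.

Taking $\bx=\ba+\se_t$ instead gives
\[
\sum_{i=1}^{n+1}\ \sum_{f\in Z(\ba+\se_i)}\Bigl(\sum_{e=(i,\cdot)}f(e)-\sum_{e=(\cdot,i)}(f(e)+1)\Bigr)=0 .
\]
Now the expression in parentheses is $a_i-\inn_i$ for $i\le n$. For $i=n+1$ it is $-\sum_la_l-\mathrm{indeg}(n+1)=-d(H)-\sum_l(a_l-\inn_l)$. This is \eqref{eq:E2}.
\end{proof}

\begin{remark}
For the polynomial $P_H$, identity \eqref{eq:E1} says that $P_H$ is a linear combination of the products $\prod_i\binom{a_i+\out_i}{j_i}$ with $\sum_i j_i=d(H)$. In that form it also follows from \cite[Formula~2]{BDV}. Outside the nonnegative orthant the coefficients can be negative.
\end{remark}

\subsection{A discrete pyramid formula}

Write $\bout^H$ and $\bin^H$ for the vectors $\bout$ and $\bin$ of a subgraph $H$, and put
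\[
Q_H(\bx)=P_H(\bx-\bout^H),\qquad R_H(\bx)=P_H(\bx+\bin^H).
\]

\begin{proposition}\label{prop:pyramid}
Let $H$ be a feasible subgraph with a routing $(T,\pi)$. With sums over all $(p,q)\in E(T)$ and all $e\in\pi(p,q)$,
\begin{align}
d(H)\,V_H(\bx)&=\sum\ell_{pq}(\bx)\,V_{H-e}(\bx),\label{eq:P1}\\
d(H)\,Q_H(\bx)&=\sum\ell_{pq}(\bx)\,Q_{H-e}(\bx-\se_p-\se_q),\label{eq:P2}\\
d(H)\,R_H(\bx)&=\sum\ell_{pq}(\bx)\,R_{H-e}(\bx+\se_p+\se_q).\label{eq:P3}
\end{align}
\end{proposition}

\begin{proof}
By definition, $\bx=\sum_{(p,q)\in E(T)}\ell_{pq}(\bx)(\se_p-\se_q)$ for all $\bx\in\R^n$. The roots along $\pi(p,q)$ add up to $\se_p-\se_q$. So \eqref{eq:deleteV} gives, for every $\bu\in\R^n$,
\begin{equation}\label{eq:polar}
\partial_{\bu}V_H=\sum\ell_{pq}(\bu)\,V_{H-e}.
\end{equation}
Evaluating at $\bx=\bu$ and using Euler's identity proves \eqref{eq:P1}.

Given numbers $y_1,\ldots,y_{n+1}$, apply the linear form $\se_i\mapsto y_i-y_{n+1}$ to the expansion of $\bx$. We get
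\begin{equation}\label{eq:parts}
\sum_{i=1}^nx_i(y_i-y_{n+1})=\sum_{(p,q)\in E(T)}\ell_{pq}(\bx)(y_p-y_q).
\end{equation}
Lemma~\ref{lem:euler} holds for $P_H$. Combine \eqref{eq:E1} with \eqref{eq:parts} for $y_i=-Q_H(\bx-\se_i)$, and \eqref{eq:E2} with \eqref{eq:parts} for $y_i=R_H(\bx+\se_i)$:
\begin{align*}
d(H)\,Q_H(\bx)&=\sum_{(p,q)\in E(T)}\ell_{pq}(\bx)\bigl(Q_H(\bx-\se_q)-Q_H(\bx-\se_p)\bigr),\\
d(H)\,R_H(\bx)&=\sum_{(p,q)\in E(T)}\ell_{pq}(\bx)\bigl(R_H(\bx+\se_p)-R_H(\bx+\se_q)\bigr).
\end{align*}
Deleting $e=(s,t)$ lowers $\bout^H$ by $\se_s$ and $\bin^H$ by $\se_t$. So \eqref{eq:delete} becomes
\[
Q_{H-e}(\bv)=Q_H(\bv+\se_s)-Q_H(\bv+\se_t),\qquad
R_{H-e}(\bv)=R_H(\bv-\se_t)-R_H(\bv-\se_s).
\]
These differences telescope along $\pi(p,q)$. For $\bv=\bx-\se_p-\se_q$ the first ones add up to $Q_H(\bx-\se_q)-Q_H(\bx-\se_p)$. For $\bv=\bx+\se_p+\se_q$ the second ones add up to $R_H(\bx+\se_p)-R_H(\bx+\se_q)$. This proves \eqref{eq:P2} and \eqref{eq:P3}.
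\end{proof}

\begin{proof}[Proof of \eqref{eq:W1}, \eqref{eq:W2} and \eqref{eq:W3}]
We have $\vol\F_G(\ba)=d!\,V_G(\ba)$ and $K_G(\ba)=Q_G(\ba+\bout)=R_G(\ba-\bin)$. Apply Proposition~\ref{prop:pyramid} $d$ times. Terms in which $H-e$ is not feasible vanish, so the remaining terms are indexed by the words. At step $k$ we divide by $d-k+1$, and the arguments in the three recursions are $\ba$, $\ba+\bout-\bz_k$ and $\ba-\bin+\bz_k$. Finally, $H_d$ is a feasible tree, so $V_{H_d}=Q_{H_d}=R_{H_d}=1$.
\end{proof}

\begin{remark}
The constant term of each factor in \eqref{eq:W2} and \eqref{eq:W3} is an integer of absolute value less than $2m$. So all terms are positive once every $\ell_k(\ba)$ is at least $2m$. The iteration above resembles the derivation of Macdonald's reduced word identity in \cite{HPSW}.
\end{remark}

\subsection{The nonnegative orthant}

We now recover Theorem~\ref{thm:BVL}.

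\begin{proof}[End of the proof of Theorem~\ref{thm:words}]
Let $\ch=\R^n_{\ge0}$. A subgraph is feasible exactly when each vertex $i\le n$ has a directed path to $n+1$, that is, when each such vertex has an outgoing edge. So the star can be used in every routing. Then $q_k=n+1$ and $\ell_k(\bx)=x_{p_k}$.

Let $W(\bj)$ be the number of words in which each $i$ occurs $j_i$ times among $p_1,\ldots,p_d$. For such a word, the products in \eqref{eq:W1}, \eqref{eq:W2} and \eqref{eq:W3} are
\[
\prod_ia_i^{j_i},\qquad\prod_ij_i!\binom{a_i+\out_i}{j_i},\qquad\prod_ij_i!\multiset{a_i-\inn_i}{j_i}.
\]
It remains to show that $W(\bj)=\binom d\bj K_G(\bj-\bout)$. The right side of \eqref{eq:W2} is the polynomial $Q_G(\ba+\bout)$. Evaluating it at $\ba+\bout=\bj$ gives $W(\bj)=\binom d\bj Q_G(\bj)$.

We claim that $Q_H(\bx)=K_H(\bx-\bout^H)$ for every subgraph $H$ and all $\bx\in\Z^n_{\ge0}$. If $H$ is not feasible, some vertex $i\le n$ has no outgoing edge and netflow $x_i+1>0$, so both sides vanish. If $H$ is a feasible tree, then $\bout^H=0$ and both sides are $1$. Otherwise we use \eqref{eq:P2}. Both sides satisfy it, since its proof used only \eqref{eq:delete} and \eqref{eq:E1}. A term whose argument $\bx-\se_p$ leaves $\Z^n_{\ge0}$ has coefficient $x_p=0$. The claim follows by induction on the number of edges.
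\end{proof}

\section{Subdividing flow polytopes into products of simplices}\label{sec:cells}

In this section we prove Theorem~\ref{thm:cells} and count the cells. The reductions of \cite{MM2} act on a vertex with both incoming and outgoing edges, so they do nothing to a transportation polytope. Instead we split off one Minkowski summand at a time by a generic linear lifting, in the manner of the displacement rule of Fulton and Sturmfels \cite{FS}. The point is that each splitting respects the lattice.

\subsection{Sums of two faces}

For a polytope $B\subset\R^{E(G)}$, let $\Lambda(B)$ be the lattice of integer vectors parallel to its affine span. Let $B^\phi$ be the face of $B$ on which a linear form $\phi$ is minimal. Fix a linear form $\xi$ on $\R^{E(G)}$ whose coefficients are distinct powers of $2$.

\begin{lemma}\label{lem:two}
Let $B$ and $B'$ be nonempty faces of two flow polytopes of $G$. Then $\Lambda(B)+\Lambda(B')$ contains every integer vector in its real span. If $\xi$ vanishes on $\Lambda(B)\cap\Lambda(B')$, then this intersection is zero.
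\end{lemma}

\begin{proof}
We have $\Lambda(B)=\Lambda_H$ and $\Lambda(B')=\Lambda_{H'}$, where $H$ and $H'$ are the supports of relative interior points. Suppose that $z=x+x'$ is integral, where $x,x'\in\ker M_G$ are supported on $H$ and $H'$. Then $x$ is integral outside $H\cap H'$. The system
\[
M_Gy=0,\qquad y(e)=x(e)\ \text{ for } e\notin H\cap H'
\]
has the real solution $x$. By total unimodularity it has an integer solution $y$. Then $y\in\Lambda_H$ and $z-y\in\Lambda_{H'}$.

If $\Lambda_H\cap\Lambda_{H'}=\Lambda_{H\cap H'}$ is nonzero, it contains the signed indicator vector of a cycle, and $\xi$ does not vanish on that vector.
\end{proof}

\subsection{Triangulating the Cayley polytope}

The {\bf Cayley polytope} $\Cay(B_1,\ldots,B_r)$ is the convex hull of the sets $\{\se_l\}\times B_l$ in $\R^r\times\R^{E(G)}$. Put $F_l=\F_G(\bu_l)$ and $\Cay=\Cay(F_1,\ldots,F_r)$. The $\bu_l$ span $\R^n$, so their sum lies in $\ch^\circ$. By Lemma~\ref{lem:chamber}(iii), it follows that $\Lambda(F_1+\cdots+F_r)=\Lambda_G$.

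We use two standard facts. First, given a regular subdivision of a point configuration and a height function, replacing each cell by its regular subdivision for these heights gives a regular subdivision \cite[\S2.3]{DRS}. Second, every flow polytope with integer netflow has a regular unimodular triangulation \cite[\S2]{HPPS}.

\begin{lemma}\label{lem:cayley}
The polytope $\Cay$ has a regular triangulation whose maximal simplices are of the form $\Cay(\sigma_1,\ldots,\sigma_r)$, where the $\sigma_l\subseteq F_l$ are unimodular simplices and $\Lambda_G=\bigoplus_l\Lambda(\sigma_l)$.
\end{lemma}

\begin{proof}
For $i=0,\ldots,r-1$ we construct a regular subdivision of $\Cay$ whose maximal cells are polytopes $\Cay(B_1,\ldots,B_r)$, with $B_l$ a nonempty face of $F_l$, such that
\begin{itemize}
\item[(1)] for some linear form $\psi$ depending on the cell, $B_l=F_l^\psi$ for all $l>i$;
\item[(2)] $\Lambda_G=\Lambda(B_1)\oplus\cdots\oplus\Lambda(B_i)\oplus\Lambda(B_{i+1}+\cdots+B_r)$.
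\end{itemize}
For $i=0$ take the trivial subdivision.

Given the subdivision for $i-1$, refine it by giving the lattice point $(\se_l,f)$ height $\xi(f)$ if $l=i$ and height $0$ otherwise. A maximal cell of the refinement meets each set $\{\se_l\}\times F_l$. So if it lies in $\Cay(B_1,\ldots,B_r)$, it equals $\Cay(B'_1,\ldots,B'_r)$ with
\[
B'_i=B_i^{\phi+\xi},\qquad B'_l=B_l^\phi\quad(l\ne i)
\]
for some linear form $\phi$. Condition (1) holds with $\psi+\varepsilon\phi$ for small $\varepsilon>0$. Hence $D=B'_{i+1}+\cdots+B'_r$ is a face of $\F_G(\bu_{i+1}+\cdots+\bu_r)$, by Lemma~\ref{lem:chamber}(iii).

The new cell is maximal, so the lattices $\Lambda(B'_l)$ together have rank $d$. By (2) for $i-1$, this forces $B'_l=B_l$ for $l<i$. It also forces $\Lambda(B'_i)+\Lambda(D)$ to have finite index in $\Lambda(B_i+\cdots+B_r)$, and this index is $1$ by Lemma~\ref{lem:two}. The form $\phi+\xi$ vanishes on $\Lambda(B_i')$ and $\phi$ vanishes on $\Lambda(D)$. So $\xi$ vanishes on their intersection, and the sum is direct by Lemma~\ref{lem:two}. This proves (2) for $i$.

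For $i=r-1$ we have $\Lambda_G=\bigoplus_l\Lambda(B_l)$. Refine once more, using on each $\{\se_l\}\times F_l$ heights that induce a unimodular triangulation of $F_l$. A maximal cell is now $\Cay(\sigma_1,\ldots,\sigma_r)$, where $\sigma_l\subseteq B_l$ is a simplex of that triangulation. Comparing dimensions gives $\dim\sigma_l=\dim B_l$, so $\Lambda(\sigma_l)=\Lambda(B_l)$. The cell has $d+r$ vertices and dimension $d+r-1$, so it is a simplex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Let $\Sigma$ be the set of tuples in Lemma~\ref{lem:cayley}. By Lemma~\ref{lem:chamber}(iii), the slice of the cone $\R_{\ge0}\Cay$ over $\lambda\in\R^r_{\ge0}$ is $\sum_l\lambda_lF_l=\F_G(\ba)$. When all $\lambda_l>0$, the Cayley trick \cite{HRS} says that a triangulation of $\Cay$ induces a fine mixed subdivision of this slice, with cells $\sum_l\lambda_l\sigma_l$. The decomposition $\Lambda_G=\bigoplus_l\Lambda(\sigma_l)$ identifies such a cell with $\prod_l\lambda_l\Delta_{j_l(\sigma)}$. Adding volumes gives \eqref{eq:C1}, which extends to all $\lambda\ge0$ because both sides are polynomials.

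To count lattice points we use a half-open decomposition, as in \cite{KV}. For $\sigma\in\Sigma$, consider the points $(\se_l,v)$ with $v$ a vertex of $\sigma_l$. They form a basis of the lattice
\[
\Bigl\{(\lambda,f)\in\Z^r\times\Z^{E(G)}\Bigm| M_Gf=\sum_l\lambda_l\bu_l\Bigr\},
\]
since this lattice projects onto $\Z^r$ with kernel $\Lambda_G$. Choose a point $y$ in the interior of $\R_{\ge0}\Cay$ with no zero coordinate in any of these bases. Let $h_l(\sigma)$ be the number of vertices $v$ of $\sigma_l$ for which the coordinate of $y$ at $(\se_l,v)$ is negative. For fixed $l$ these $j_l(\sigma)+1$ coordinates have positive sum, so $h_l(\sigma)\le j_l(\sigma)$.

For each $x\in\R_{\ge0}\Cay$ there is exactly one $\sigma$ whose cone contains $x+\varepsilon y$ in its interior for all small $\varepsilon>0$. This holds for $\sigma$ if and only if the coordinates of $x$ are nonnegative, and positive wherever those of $y$ are negative. A lattice point over $\lambda$ with this property amounts to a weak composition of each $\lambda_l$ into $j_l(\sigma)+1$ parts, of which $h_l(\sigma)$ prescribed parts are positive. Counting these compositions gives \eqref{eq:C2}.
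\end{proof}

\subsection{Number of cells of each type}

The next result is the counterpart for arbitrary netflows of the enumeration in \cite[\S6]{MM2}.

\begin{corollary}\label{cor:types}
The number of cells in Theorem~\ref{thm:cells} is the normalized volume of $\Cay$. The number of cells with $\bj(\sigma)=\bj$ is
\[
\sum_w\ell_1(\bu_{i_1})\cdots\ell_d(\bu_{i_d}),
\]
where $i_1,\ldots,i_d$ is any sequence in which each $i$ occurs $j_i$ times. If $\ch=\R_{\ge0}^n$ and $\bu_i=\se_i$, this number is $K_G(\bj-\bout)$.
\end{corollary}

\begin{proof}
The first claim holds because the triangulation of $\Cay$ is unimodular. By \eqref{eq:C1}, the number of cells of type $\bj$ is $\partial_{\bu_{i_1}}\cdots\partial_{\bu_{i_d}}V_G$. Now apply \eqref{eq:polar} $d$ times. For the last claim, compare \eqref{eq:C1} with \eqref{eq:BVL1}.
\end{proof}

\section{Obstructions to the classical form of the Lidskii formulas}\label{sec:no}

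This section proves Theorem~\ref{thm:no}. No sum $\sum_{i\in U}a_i$ with $U\neq\varnothing$ vanishes on $\hex^\circ$, so $\hex$ is a chamber of every $G_\mu$. For $\ba\in\hex^\circ$ the polytope $\F_{G_1}(\ba)$ is a hexagon. Its sides are given by $f(e)=0$ for $e=14,25,34,15,24,35$, in this cyclic order. Call two of the six roots {\bf adjacent} if their sides meet. A subgraph of $G_\mu$ fails to be feasible exactly when it omits all copies of two distinct nonadjacent roots. In particular, $G_1$ has six feasible spanning trees.

\subsection{The volume formula}

\begin{proof}[Proof of Theorem~\ref{thm:no}(a)]
Here $d=2$, so such a formula would write the volume as a sum of terms $\lambda_i^2$ and $2\lambda_i\lambda_k$. The chamber contains the points
\begin{gather*}
\bu=(1,1,1,-1),\qquad\bu'=(1,1,1,-2),\\
\bv_1=(0,1,1,-1),\qquad\bv_2=(1,0,1,-1),\qquad\bv_3=(1,1,0,-1),
\end{gather*}
and $\bu+\bu'=\bv_1+\bv_2+\bv_3$. The polytope $\F_{G_1}(\bu)$ is a triangle of volume $1$. Since $1$ is odd, some term $\lambda_i^2$ with $\lambda_i(\bu)>0$ occurs. Each $\F_{G_1}(\bv_k)$ is a segment, so $\lambda_i(\bv_k)=0$. Hence $\lambda_i(\bu')=-\lambda_i(\bu)<0$, a contradiction.
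\end{proof}

\subsection{The lattice point formulas}

We use a theorem of Pukhlikov and Khovanskii \cite{PK}; see also \cite{Tim}. Regard the volume of a simple polytope as a polynomial in the support numbers of its facets. The constant coefficient differential operators that annihilate it form an ideal. This ideal is generated by the linear operators expressing translation invariance, and by the squarefree monomials indexed by sets of facets with empty intersection.

Suppose that $H-e$ is feasible for every edge $e$ of $H$, and let $\ba\in\ch^\circ$. Then $\F_H(\ba)$ is simple and has one facet for each edge. Its volume polynomial is $g\mapsto V_H(M_Hg)$, because $\F_H(M_Hg)-g=\{x\in\ker M_H\mid x\ge-g\}$. Identify each vector $\bu\in\R^n$ with the operator $\partial_\bu$. The theorem then says that
\begin{equation}\label{eq:ann}
\operatorname{Ann}(V_H)=\Bigl\langle\ \prod_{e\in D}\alpha(e)\Bigm| D\subseteq E(H),\ H-D\text{ is not feasible}\Bigr\rangle .
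\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:no}(b)]
Suppose that such a formula exists. Let $V=V_{G_3}$, and let $V'$ be the part of $P_{G_3}$ of degree $d-1$. In degree $d-1$, identities \eqref{eq:E1} and \eqref{eq:E2} read
\[
V'=\partial_{\bout}V-\tfrac12\sum_ia_i\partial_{\se_i}^2V,\qquad
V'=-\partial_{\bin}V+\tfrac12\sum_ia_i\partial_{\se_i}^2V .
\]
So $V'=\frac12\partial_{\bout-\bin}V$. On the other hand, comparing the two top degrees in the assumed formula gives
\[
V'=\sum_ic_i\partial_{\bu_i}V\mp\tfrac12\sum_i\lambda_i\partial_{\bu_i}^2V\qquad\text{at }\ba=\sum_i\lambda_i\bu_i,
\]
with the lower sign for multiset coefficients. We may assume that $\bu_1,\ldots,\bu_4$ is a basis of $\R^4$. Set $\lambda_i=0$ for $i>4$, use $\lambda_1,\ldots,\lambda_4$ as coordinates, and write $y_i=\partial_{\bu_i}$. Then, for some $\bv\in\R^4$,
\begin{equation}\label{eq:theta}
\sum_{i=1}^4\lambda_i\,y_i^2V=\partial_\bv V .
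\end{equation}
Let $\theta$ be the derivation of $\R[y_1,\ldots,y_4]$ with $\theta(y_i)=y_i^2$. An element $\Phi$ of this ring satisfies $\Phi(\lambda_ig)=\lambda_i\Phi g+(\partial\Phi/\partial y_i)g$. Applying $\Phi$ to \eqref{eq:theta}, we see that $\Phi V=0$ implies $\theta(\Phi)V=0$.

Let $\alpha$ be one of the six roots, and let $\beta\ne\alpha$ be a root not adjacent to it. Let $H$ be obtained from $G_3$ by deleting two copies of each of $\alpha$ and $\beta$. By \eqref{eq:deleteV}, $\alpha^2\beta^2V=V_H$ and $\alpha^3\beta^3V=0$. Therefore
\[
0=\theta(\alpha^3\beta^3)V=3\,\theta(\alpha\beta)V_H .
\]
By \eqref{eq:ann}, $\operatorname{Ann}(V_H)$ is generated by $\alpha\beta$ and by elements of degree at least $4$. So $\alpha\beta$ divides the cubic $\theta(\alpha\beta)=\theta(\alpha)\beta+\alpha\theta(\beta)$. It follows that $\alpha$ divides $\theta(\alpha)$.

Write $\alpha=\sum_i\gamma_iy_i$. The quadratic form $\theta(\alpha)=\sum_i\gamma_iy_i^2$ factors, so at most two of the $\gamma_i$ are nonzero. If $\gamma_i$ and $\gamma_k$ are both nonzero, evaluation at $(y_i,y_k)=(\gamma_k,-\gamma_i)$ gives $\gamma_i+\gamma_k=0$. Thus, with $\bu_0=0$, every root is a positive multiple of some $\bu_s-\bu_t$ with $s,t\in\{0,\ldots,4\}$. These pairs $(s,t)$ are the six edges of a directed graph $\Gamma$ on $\{0,\ldots,4\}$.

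Each of the six feasible trees of $G_1$ gives a spanning tree of $\Gamma$ whose cone contains $\bu_1,\ldots,\bu_4$. In such a tree the path from each vertex to $0$ is directed toward $0$. So the tree consists of one outgoing edge at each of the vertices $1,\ldots,4$. The outdegrees of these four vertices have sum at most $6$, hence product at most $4$. There are therefore at most four such trees, a contradiction.
\end{proof}

\section{Lidskii formulas for signed graphs}\label{sec:signed}

The argument of Section~\ref{sec:words} also applies to the flow polytopes of signed graphs studied in \cite{MM1}. In this section $G$ is a list of $m=n+d$ vectors $\alpha(e)$ of the form $\pm\se_i\pm\se_j$, $\pm\se_i$ or $\pm2\se_i$, which span $\R^n$ and lie in an open half-space. Define $\F_H$, $K_H$, chambers and feasible sublists as before, reading ``does not span $\R^n$'' for ``disconnected'' and ``basis'' for ``spanning tree''. Parts (i) and (ii) of Lemma~\ref{lem:chamber} hold with the same proof.

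For feasible $H$, the function $K_H$ agrees on $\ch\cap\Z^n$ with a quasi-polynomial $P_H$ \cite{SV}. We normalize the volume $V_H(\ba)$ of $\F_H(\ba)$ to be the density of the image under $M_H$ of Lebesgue measure on $\R_{\ge0}^H$. On $\ch$ it is a homogeneous polynomial of degree $d(H)$ that satisfies \eqref{eq:deleteV}; see \cite{DP}. If $H$ is a feasible basis, then $V_H=1/|\det H|$ and $P_H$ is the indicator function of the lattice $\Z H$.

Put $\se_{-i}=-\se_i$ and $\se_0=0$. The {\bf double cover} of $H$ is the directed graph on $\{-n,\ldots,n\}$ with two arcs, $(s,t)$ and $(-t,-s)$, for each $e\in H$, where $\alpha(e)=\se_s-\se_t$. For each feasible $H$ fix:
\begin{itemize}
\item a feasible basis in $H$, with coordinate forms $\ell_{H,e}$, where $\ell_{H,e}=0$ for $e$ outside the basis;
\item a base vertex $r$ in each connected component of the double cover;
\item an integer function $\gamma_H$ on the arcs whose netflow at every other vertex $v$ of that component is $\langle\se_r-\se_v,\se_v\rangle+\mathrm{outdeg}(v)$. Such a function exists on any spanning forest.
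\end{itemize}
A word now consists of a chain $G=H_0\supset\cdots\supset H_d$ of feasible sublists with $H_k=H_{k-1}-e_k$, and a choice of one of the two arcs $(s_k,t_k)$ of each $e_k$. Put $\ell_k=\ell_{H_{k-1},e_k}$. Let $\gamma_k$ be the value of $\gamma_{H_{k-1}}$ on the chosen arc, let $r_k$ be the base vertex of its component, and put $\bz_k=\sum_{l<k}(\se_{t_l}-\se_{r_l})$.

\begin{theorem}\label{thm:signed}
For every signed graph $G$ as above, every chamber $\ch$ and every $\ba\in\ch\cap\Z^n$,
\[
V_G(\ba)=\frac{1}{2^d\,d!}\sum_w\frac{1}{|\det H_d|}\prod_{k=1}^d\ell_k(\ba),\qquad
K_G(\ba)=\frac{1}{2^d\,d!}\sum_{\substack{w\\ \ba-\bz_{d+1}\in\Z H_d}}\ \prod_{k=1}^d\bigl(\ell_k(\ba-\bz_k)+\gamma_k\bigr).
\]
\end{theorem}

\begin{proof}
The volume formula follows by iterating $d(H)V_H=\sum_e\ell_{H,e}V_{H-e}$, since each chain underlies $2^d$ words.

Let $H$ be feasible, and let $C$ be a component of its double cover, with base vertex $r$. We have $C=-C$. Otherwise $C$ and $-C$ would be disjoint, and $\sum_{v\in C}\se_v$ would be a nonzero vector orthogonal to all of $H$.

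Put $\ba'=\ba+\se_r$. A flow on $H$ with netflow $\bx$ lifts to a flow on the arcs with netflow $\langle\bx,\se_v\rangle$ at $v$. Sum \eqref{eq:bij} with $\bx=\ba'-\se_s$ over the arcs $(s,t)$ of $C$, as in Lemma~\ref{lem:euler}. This gives
\[
\sum_{v\in C}b_vK_H(\ba'-\se_v)=0,\qquad b_v=\langle\ba'-\se_v,\se_v\rangle+\mathrm{outdeg}(v).
\]
Since $C=-C$, the sum $b_C=\sum_{v\in C}b_v$ is the number of arcs of $C$ minus the number of its nonzero vertices.

On an arc $(s,t)$ of $e$, put $g(s,t)=\ell_{H,e}(\ba)+\gamma_H(s,t)$. Then $g$ has netflow $b_v$ at each $v\in C\setminus\{r\}$, and hence netflow $b_r-b_C$ at $r$. Therefore, with sums over the arcs of $C$,
\[
b_CK_H(\ba)=\sum g(s,t)\bigl(K_H(\ba'-\se_t)-K_H(\ba'-\se_s)\bigr)=\sum g(s,t)\,K_{H-e}(\ba+\se_r-\se_t).
\]
Add these relations over all components, noting that $\sum_Cb_C=2d(H)$. A quasi-polynomial that vanishes at the lattice points of a translate of $\ch$ is zero, so the resulting relation holds for the $P_H$. Iterating it $d$ times proves the formula for $K_G$.
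\end{proof}

\appendix
\section{Examples outside the nonnegative orthant}\label{sec:examples}

\begin{example}
Take $G=G_1$ and $\ch=\hex$, and write $x=-a_4$. Then $K_G(\ba)$ counts the $3\times2$ contingency tables with row sums $a_1,a_2,a_3$ and first column sum $x$. Route $G$, $G-14$, $G-24$, $G-25$ and $G-35$ by the subtrees of $G$ that omit $\{15,34\}$, $\{14,25\}$, $\{24,15\}$, $\{25,34\}$ and $\{35,24\}$ respectively. The words are $(14,35)$, $(24,35)$, $(25,14)$ and $(35,14)$. Since $\bout=(1,1,1,-1)$, formulas \eqref{eq:W1} and \eqref{eq:W2} give
\begin{align*}
\vol\F_G(\ba)={}&a_1(a_2+a_3-x)+(x-a_1)(a_1+a_3-x)\\
&+(a_1+a_2-x)(x-a_2)+a_3(x-a_3),\\
2K_G(\ba)={}&(a_1+1)(a_2+a_3-x)+(x-a_1)(a_1+a_3-x)\\
&+(a_1+a_2-x+1)(x-a_2+1)+(a_3+1)(x-a_3+1).
\end{align*}
For $\ba=(2,2,2,-3)$ the hexagon has volume $2+1+1+2=6$ and $(3+1+4+6)/2=7$ lattice points.
\end{example}

\begin{example}
In the notation of Section~\ref{sec:no}, let $\ba=\lambda_1\bv_1+\lambda_2\bv_2+\lambda_3\bv_3+\lambda_4\bu$. The volume above becomes $\lambda_4^2+2\sum_{i<k}\lambda_i\lambda_k$. So the subdivision of Theorem~\ref{thm:cells} consists of one triangle and six parallelograms. The lattice point count takes the shape \eqref{eq:C2}:
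\[
K_G(\ba)=\binom{\lambda_4+2}{2}+(\lambda_1+\lambda_2+\lambda_3)(\lambda_4+1)+\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3 .
\]
\end{example}

\end{document}
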